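\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\def\disk{\delta}
\def\eps{\varepsilon}
\def\opt{\mathrm{OPT}}
\def\cost{\mathrm{cost}}
\def\oc{\mathrm{OuterCover}}
\def\repair{\mathrm{Repair}}
\def\cover{\mathrm{Cover}}
\def\R{\mathcal R}
\def\Part{\mathcal P}

\begin{document}
\title{The Approximation Threshold for Multi-Covering with Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given servers and clients in a metric space, we wish to center one disk at each
server so that every client $x$ lies in at least $\kappa(x)$ disks, minimizing
the sum of the $\alpha$-th powers of the radii. For every constant
$\alpha\ge1$, we give a deterministic polynomial time
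$(3^\alpha+\eps)$-approximation, and show that a factor of $3^\alpha-\eps$ is
NP-hard to achieve. The same algorithm is a $(1+\eps)$-approximation in two
cases. The first is that of bounded demands in an arbitrary metric, where a
polynomial time approximation scheme is new even for $\kappa\equiv1$. The second
is that of arbitrary demands in the plane, or in any metric of bounded doubling
dimension; here the running time is $f(\eps)\,n^{O(1)}$.
\end{abstract}

\section{Introduction}
The input to our problem consists of finite sets $Y$ (servers) and $X$ (clients)
in a metric space with distance $d$, and a coverage function
$\kappa:X\to\{0,1,\ldots,|Y|\}$. A constant $\alpha\ge1$ is fixed in advance. A
{\em $\kappa$-cover} is a choice of one radius $r_y\ge0$ per server such that
\[ |\{y\in Y \mid d(x,y)\le r_y\}|\ge\kappa(x)\qquad\text{for all }x\in X. \]
We seek a $\kappa$-cover that minimizes the cost $\sum_y r_y^\alpha$. Following
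Bhowmick, Varadarajan and Xue~\cite{BVX}, we call this the {\em non-uniform
minimum-cost multi cover} (MCMC) problem. The instance is {\em uniform} if all
clients have the same demand $k$.

\subsection{Related Work}
The first guarantees for the problem were linear in the largest demand
\cite{ACKM,BR}. Bhowmick, Varadarajan and Xue~\cite{BVX} removed this dependence,
obtaining a factor of $4\cdot(27\sqrt2)^\alpha$ in the plane and
$2d\cdot(27\sqrt d)^\alpha$ in $\mathbb R^d$. They left open the existence of a
polynomial time approximation scheme (PTAS), and of a constant factor for
arbitrary metrics.

Both questions have since been answered. Huang, Feng, Wang and Xu~\cite{HFWX}
gave a PTAS in $\mathbb R^d$ for fixed $d$. The exponent of $|Y|$ in its running
time grows with $1/\eps$ and $d$. For arbitrary metrics, Bhowmick, Inamdar and
Varadarajan~\cite{BIV} obtained a factor of $2\cdot108^\alpha$ for the uniform
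problem, as well as a constant factor for the non-uniform one. These are the best
previous results that we know of.

The case $\kappa\equiv1$ is already NP-hard in the plane for $\alpha>1$
\cite{Alt,Bilo}. In arbitrary metrics, it has a $3^\alpha$-approximation due to
Charikar and Panigrahy~\cite{CP}, and a quasi-polynomial time approximation
scheme due to Bandyapadhyay and Varadarajan~\cite{BV}. To our knowledge, the
factor $3^\alpha$ had not been improved in polynomial time. For recent work on
the variant that also limits the number of disks, which we do not address,
see~\cite{GGY}.

\subsection{Our Results}
We give one deterministic algorithm for the non-uniform MCMC problem, with three
guarantees (Theorem~\ref{thm:main}). Here $n$ is the input size.
\begin{enumerate}
\item[(a)] For any metric and any demands, it is a polynomial time
$(3^\alpha+\eps)$-approximation.
\item[(b)] For any metric and demands bounded by a constant, it is a PTAS.
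\item[(c)] For any demands and doubling dimension $\lambda$, it is a
$(1+\eps)$-approximation that runs in time $f(\alpha,\eps,\lambda)\,n^{O(1)}$,
where the exponent is an absolute constant.
\end{enumerate}
We also show that $3^\alpha$ is the best possible constant in (a) unless
$\mathrm P=\mathrm{NP}$, even for uniform instances (Theorem~\ref{thm:hard}).
Guarantee (c) includes the settings of \cite{BVX} and \cite{HFWX}.

The algorithm is a dynamic program over a hierarchy of partitions. It has to
overcome two obstacles. First, a server holds only one disk, which couples the
decisions made at different scales and in different clusters. We let the dynamic
program ignore most of this coupling and produce a {\em draft}, in which some
disks have no server. Section~\ref{sec:repair} turns a draft into a
$\kappa$-cover, losing a constant factor on those disks only. Second, a small
disk may be cut by a partition into many pieces. The usual bounds on this lose a
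factor of $\log n$, which leads to quasi-polynomial time. In
Section~\ref{sec:partition} we avoid the loss for every disk whose clients are
expensive to cover by other means; the remaining disks can be replaced cheaply.
Sections~\ref{sec:algo} and~\ref{sec:analysis} describe and analyze the dynamic
program, and Section~\ref{sec:hard} proves the lower bound.

We borrow several ideas. Outer covers, and the use of a Helly-type subfamily to
increase coverage, come from~\cite{BVX}. Spending two servers on each disk of a
relaxed solution appears in~\cite{BIV}, with a different selection rule.
Computing a relaxed cover by dynamic programming and realizing it afterwards is
also the plan of~\cite{HFWX}. Guessing the large disks, and bounding the number
of clusters that a small disk meets, is the approach of~\cite{BV}. We also use
ball carving \cite{Bartal,FRT}, shifting~\cite{HM}, and clustering in order of
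demand~\cite{SS}. Replacing a random partition by a short list is in the spirit
of~\cite{CCGGP}, and we do it with Blackwell's potential
argument~\cite{Blackwell}.

\section{Preliminaries}
Let $V=X\cup Y$, $N=|V|$ and $m=|Y|$. Distinct points may be at distance $0$. The
{\em disk} $\disk(v,r)$ is the set of points of $V$ within distance $r$ of $v$,
and its cost is $r^\alpha$. The cost of a multiset of disks is the sum of their
costs. Let $d_q(x)$ be the distance from $x$ to its $q$-th nearest server, and
let $d_{\min}$ be the least positive distance. Arithmetic on distances, including
powers, is taken to have unit cost. The input size $n$ bounds $N$ and the
logarithm of the ratio of the largest distance to $d_{\min}$. The doubling
dimension is at most $\lambda$ if every disk can be covered by $2^\lambda$ disks
of half the radius. We assume $0<\eps\le1$.

We will use the following {\em tripling argument}. Scan a family of disks by
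non-increasing radius, keeping each disk that is disjoint from those already
kept. Every disk of the family meets a kept disk of at least its own radius, and
so lies in the concentric triple of that disk.

\paragraph{Outer covers.}
Let $Z\subseteq V$, and let $J$ map clients to non-negative integers. A client
$x$ with $\kappa(x)>J(x)$ is {\em served} by a disk that contains it and has
radius at least $d_{\kappa(x)-J(x)}(x)$. A {\em $J$-outer cover} of $Z$ is a set
of disks, centered at points of $V$, that serves every such client in $Z$. Let
$\phi(Z,J)$ be the least cost of one. We identify an integer $j$ with a constant
function. Note that $\phi$ is non-decreasing in $Z$ and non-increasing in $J$.
The radii in an optimal outer cover can be taken to be interpoint distances, so
$\phi$ is either $0$ or at least $d_{\min}^\alpha$.

\begin{lemma}[\cite{CP}, {\cite[Lemma 1]{BVX}}]\label{lem:oc}
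A polynomial time procedure $\oc(Z,j)$ returns a $j$-outer cover of $Z$ whose
cost $\tilde\phi(Z,j)$ is at most $3^\alpha\phi(Z,j)$.
\end{lemma}
\begin{proof}
We recall the proof, which works in any metric. Consider the disks whose radii
are interpoint distances. Give each client to be served a variable, initially
$0$, and require that the variables of the clients served by a disk sum to at
most its cost. Raise the variables one at a time until every client is served by
a disk whose constraint is tight. Apply the tripling argument to the tight disks.
The kept disks are disjoint, so their cost is at most the sum of all the
variables, which is at most $\phi(Z,j)$. Return their triples.
\end{proof}

\paragraph{The optimal solution.}
Fix an optimal $\kappa$-cover $r^*$, of cost $\opt$, and call the disks
$\disk(y,r^*_y)$ {\em optimal}. The case $\opt=0$ is trivial, so we assume that
$\Delta=\max_y r^*_y$ is positive. Each positive $r^*_y$ is the distance from $y$
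to some client.

\begin{lemma}\label{lem:sparse}
Let $S\subseteq Y$ have diameter at most $R$, with $r_y^*\le R$ for all $y\in S$.
Let $q\ge1$ be an integer. Suppose that no client lies in more than $q$ of the
optimal disks of $S$, or that all demands are at most $q$. Then
$\sum_{y\in S}(r_y^*)^\alpha\le q(2R)^\alpha$.
\end{lemma}
\begin{proof}
This is clear if $|S|\le q$. Otherwise, give $q$ servers of $S$ the radius $2R$
and the rest of $S$ the radius $0$. Every client that lay in a disk of $S$ now
lies in at least $q$ of them. So we still have a $\kappa$-cover, and the bound
follows from optimality.
\end{proof}

\paragraph{Scales and levels.}
A {\em scale} is an integer power of $1+\eps$. If $r^*_y>0$, let $s_y$ be the
least scale that is at least $r_y^*$, so that $s_y/2\le r^*_y\le s_y$. The
algorithm will choose a constant $\Lambda=2^L\ge300$ and a length
$0<U_0\le\Delta$. Put $U_i=\Lambda^iU_0$, and let $I$ be the least index with
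$U_I\ge2\Delta$. A scale $s$ has {\em level} $i\ge1$ if $U_{i-1}<s\le U_i$, and
level $0$ if $s\le U_0$. A server and its optimal disk have the level of $s_y$,
or level $0$ if $r^*_y=0$. For the analysis, define
\[ J_i(x)=|\{y\in Y\mid y\text{ has some level }\ell>i,\text{ and }
   d(x,y)\le r_y^*+200U_{\ell-1}\}|. \]
Then $J_i(x)$ is non-increasing in $i$, and $J_I(x)=0$. The triangle inequality
gives the following.
\begin{itemize}
\item[$(*)$] If $x,x'$ are clients and $d(x,x')\le200U_i$, then $x'$ lies in at
least $\kappa(x')-J_i(x)$ optimal disks of level at most $i$. These disks have
radius at most $U_i$.
\end{itemize}

\section{Repair: Algorithm to turn a draft into a cover}\label{sec:repair}
A {\em draft} has two parts. The first is a radius $r_y\ge0$ and a set $Z_y$ for
each server, where $Z_y=\varnothing$ if $r_y=0$, and
$\disk(y,r_y/5)\subseteq Z_y\subseteq\disk(y,r_y)$ otherwise. The second is a
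multiset $\R$ of disks, called {\em requests}, which belong to no server. The
draft is {\em sound} if, for every client $x$ and every real $t$ (possibly
negative),
\begin{equation}\label{eq:sound}
|\{y\in Y\mid x\in Z_y\text{ or }d(x,y)\le t\}|
+|\{\text{requests that contain $x$ and have radius}>t\}|\ \ge\ \kappa(x).
\end{equation}
It is {\em $T$-simple}, for $T\ge1$, if for every $s>0$, any pairwise
intersecting family of sets $Z_y$ with $s/2<r_y\le s$ has at most $T$ distinct
members.

Algorithm~\ref{alg:repair} first releases a set $Y^*$ of servers from their roles
in the draft. It then uses these servers to meet the requests.

\begin{algorithm}[hbt]
\caption{$\repair$}\label{alg:repair}
\begin{algorithmic}[1]
\STATE $Y^*\leftarrow\varnothing$.
\FORALL{$\disk(v,\rho)\in\R$, by non-decreasing radius}
 \STATE $A\leftarrow\{y\in Y\setminus Y^*\mid d(v,y)\le2\rho,\ r_y\le5\rho\}$.
 \STATE If some $y,y'\in A$ (possibly equal) have $Z_y\cap Z_{y'}=\varnothing$,
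 let $Q\leftarrow\{y,y'\}$. Otherwise let $Q\subseteq A$ contain one server for
 each distinct set $Z_y$ with $y\in A$.
 \STATE $Y^*\leftarrow Y^*\cup Q$.
\ENDFOR
\STATE $\R^*\leftarrow\{\disk(v,3\rho)\mid\disk(v,\rho)\in\R\}\cup
       \{\disk(y,r_y)\mid y\in Y^*\}$, as a multiset.
\STATE Give every server of $Y^*$ the radius $0$, and mark it unused.
\FORALL{$\disk(v,\rho)\in\R^*$, by non-increasing radius}
 \STATE $A\leftarrow$ the set of unused servers of $Y^*$ in $\disk(v,4\rho)$.
 \STATE If $A\ne\varnothing$, pick $y,y'\in A$ (possibly equal) at maximum
 distance. Give them the radius $5\rho$, and mark them used.
\ENDFOR
\end{algorithmic}
\end{algorithm}

We analyze the second phase first.

\begin{lemma}\label{lem:pairs}
Suppose that a client $x$ and an integer $k$ satisfy, for all real $t$,
\[ |Y^*\cap\disk(x,t)|+|\{\text{disks of $\R^*$ that contain $x$ and have radius}>t\}|\ge k. \]
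Then after lines 7--10, at least $k$ servers of $Y^*$ cover $x$.
\end{lemma}
\begin{proof}
Let $G(t)$ be the set of servers in $Y^*$ that cover $x$ at the end or lie in
$\disk(x,t)$. We show that $|G(3t)|\ge k$ for all $t$, by induction on the number
of disks in $\R^*$ with radius greater than $t$. Taking $t<0$ gives the lemma.

Suppose that each disk of $\R^*$ that contains $x$ and has radius greater than
$t$ picks a server outside $\disk(x,t)$. These servers are distinct and cover
$x$. Hence $|G(t)|\ge k$, and $G(t)\subseteq G(3t)$.

Otherwise, some such disk $\disk(v,\rho)$ picks no server outside $\disk(x,t)$.
Its set $A$ is then empty, or has diameter at most $2t$ and meets $\disk(x,t)$.
So $A\subseteq\disk(x,3t)$. A server of $Y^*$ in
$\disk(x,3\rho)\subseteq\disk(v,4\rho)$ either belongs to $A$, or was used
earlier, has radius at least $5\rho$, and covers $x$. Thus
$G(3\rho)\subseteq G(3t)$. Since $\rho>t$, induction gives $|G(3\rho)|\ge k$.
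\end{proof}

\begin{lemma}\label{lem:repair}
Given a sound $T$-simple draft, $\repair$ computes in polynomial time a
$\kappa$-cover of cost at most $\sum_y r_y^\alpha+\Gamma\cdot\cost(\R)$, where
$\Gamma=6T\cdot25^\alpha$.
\end{lemma}
\begin{proof}
The set $Q$ in line 4 has $\sum_{y\in Q}r_y^\alpha\le2T(5\rho)^\alpha$. This is
clear in the first case. In the second case, $Q$ has at most $T$ servers with
$r_y\in(5\rho/2^{u+1},5\rho/2^u]$ for each integer $u\ge0$, and none with
$r_y=0$. Hence $\cost(\R^*)\le(3^\alpha+2T5^\alpha)\cost(\R)$. Line 10 spends at
most $2\cdot5^\alpha\cost(\R^*)$ in all, which gives the cost bound.

Now fix a client $x$. Call a server $y$ {\em new} if $x\notin Z_y$, and let
$b=\kappa(x)-|\{y\mid x\in Z_y\}|$. Suppose first that $b>0$. By
(\ref{eq:sound}) with $t<0$, at least $b$ requests contain $x$. Let
$\rho_1\le\dots\le\rho_b$ be the radii of the last $b$ of them processed in line
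2. By (\ref{eq:sound}) with $t=\rho_q$, there are at least $q$ new servers in
$\disk(x,\rho_q)$.

We claim that once the $q$-th of these requests is processed, $Y^*$ contains at
least $q$ new servers in $\disk(x,3\rho_q)$. This is immediate if all new servers
in $\disk(x,\rho_q)$ were already in $Y^*$. Otherwise one of them, $w$, was not.
Since $x\notin Z_w$, we have $r_w\le5\rho_q$, and so $w\in A$. By construction,
$\bigcap_{y\in Q}Z_y=\bigcap_{y\in A}Z_y$. Thus $Q$ contains a new server, and
this server lies in $\disk(x,3\rho_q)$. The claim follows by induction on $q$.

So for each $t$, the number of new servers in $Y^*\cap\disk(x,t)$, plus the
number of tripled requests that contain $x$ and have radius greater than $t$, is
at least $b$. This also holds if $b\le0$. Further, each $y\in Y^*$ with
$x\in Z_y$ either lies in $\disk(x,t)$ or contributes to $\R^*$ a disk that
contains $x$ and has radius $r_y>t$. Lemma~\ref{lem:pairs} therefore applies with
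$k=b+|\{y\in Y^*\mid x\in Z_y\}|$. The servers $y\notin Y^*$ with $x\in Z_y$ keep
their radii, and bring the coverage of $x$ to $\kappa(x)$.
\end{proof}

\section{Partitioning the points}\label{sec:partition}
A {\em hierarchy} is a sequence $\Part_0,\ldots,\Part_I$ of partitions of $V$
into {\em clusters}, in which $\Part_0$ consists of singletons, each partition
refines the next, and the clusters of $\Part_i$ have diameter at most $100U_i$.
The {\em children} of $C\in\Part_i$ are the clusters of $\Part_{i-1}$ inside it.
Let $\nu_i(D)$ be the number of clusters of $\Part_i$ that meet the disk $D$.

For $1\le i\le I$ and $0<\eta\le1$, a disk $D$ of radius $r$ is
{\em $(i,\eta)$-dense} if $0<r\le6U_i$ and $\phi(D,J_i)\ge\eta r^\alpha$. Density
depends on the unknown optimal solution. Nevertheless, we can protect all dense
disks at once.

\begin{lemma}\label{lem:partition}
In time polynomial in $n$, $I$ and $\Lambda$, we can compute a list of
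hierarchies with the following property. For every $(i,\eta)$-dense disk $D$ of
radius $r$, the average of $\nu_i(D)$ over the list is at most
$1+c_\eta\sqrt{r/U_i}+1/\Lambda$, where $c_\eta$ depends only on $\alpha$ and
$\eta$.
\end{lemma}

The rest of this section proves the lemma.

\subsection{Weights}
Fix a level $i\ge1$ and write $U=U_i$. We define weights $\mu$ on the clients,
initially zero. Let $\sigma_q=12U/2^q$, and do the following for $q=0,1,\ldots$,
up to the first $q$ with $\sigma_q\le d_{\min}$.

The {\em height} of a client $x$ is the largest $j\in\{0,\ldots,m\}$ with
$\tilde\phi(\disk(x,12U),j)\ge\sigma_q^\alpha$; clients with no such $j$ are
ignored. Scan the clients by non-increasing height, keeping each one that is at
distance more than $28U$ from those already kept. The {\em rank} of a kept client
$w$ is the number of clients in $\disk(w,124U)$ kept no later than $w$. Add
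$2^{-q}/\mathrm{rank}(w)^2$ to $\mu(w)$.

\begin{claim}\label{cl:upper}
A set of diameter at most $124U$ has total weight at most $4$.
\end{claim}
\begin{proof}
For each $q$, the $u$-th kept client in the set has rank at least $u$. The total
weight is thus at most $\sum_{q\ge0}2^{-q}\sum_{u\ge1}u^{-2}<4$.
\end{proof}

\begin{claim}\label{cl:lower}
Let $x$ be a client, $j=J_i(x)$, and $0<\sigma\le12U$. If
$\phi(\disk(x,12U),j)\ge\sigma^\alpha$, then some $w\in\disk(x,28U)$ has
$\mu(w)\ge\bigl(\sigma/(10^4U)\bigr)^{3\alpha}$.
\end{claim}
\begin{proof}
Take the least $q$ with $\sigma_q\le\max(\sigma,d_{\min})$. Then
$2^q\le24U/\sigma$, and $x$ has height at least $j$ in round $q$. Hence some kept
$w\in\disk(x,28U)$ has height at least $j$. So does each $w'$ counted in the rank
of $w$. By Lemma~\ref{lem:oc} and monotonicity,
$\phi(\disk(w',12U),j)\ge(\sigma_q/3)^\alpha$.

The clients in $\disk(w',12U)$ are within $164U$ of $x$. By $(*)$, the optimal
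disks of level at most $i$ that meet $\disk(w',12U)$ form a $j$-outer cover of
it. The tripling argument then yields a disjoint subfamily of cost at least
$(\sigma_q/9)^\alpha$. This subfamily lies in $\disk(w',14U)$, so the subfamilies
of different $w'$ are also disjoint from each other. All their centers are within
$137U$ of $w$. Lemma~\ref{lem:sparse} now gives
$\mathrm{rank}(w)\cdot(\sigma_q/9)^\alpha\le(548U)^\alpha$. Thus
$\mathrm{rank}(w)\le(411\cdot2^q)^\alpha\le(10^4U/\sigma)^\alpha$, and the claim
follows.
\end{proof}

\subsection{Carving}
Let $p=6\alpha$. A {\em random step} at level $i$ is a pair $(w,\xi)$, where $w$
is drawn with probability proportional to $\mu(w)$, and $\xi\in[0,50U]$ is drawn
independently with $\Pr[\xi\ge u]=(1-u/(50U))^p$. For a client $x$ and
$\rho\ge0$, let
\[ \beta_i(x,\rho)=\frac{\Pr[\xi\ge d(w,x)-\rho]}{\Pr[\xi\ge d(w,x)+\rho]}. \]
We set this to $\infty$ if $\mu\equiv0$ or the denominator is $0$. It is at least
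$1$, and is non-decreasing in $\rho$.

\begin{claim}\label{cl:beta}
Under the hypotheses of Claim~\ref{cl:lower}, for $\rho\le12U$ we have
$\beta_i(x,\rho)\le(1+40\rho/\sqrt{\sigma U})^p$.
\end{claim}
\begin{proof}
Only points $w\in\disk(x,62U)$ contribute to the two probabilities. Let
$\|\cdot\|$ be the $L_p$ norm on this set with respect to $\mu$, and let
$\psi(w)=\max(0,50U-d(w,x)-\rho)$. By Minkowski's inequality and
Claim~\ref{cl:upper},
\[ \beta_i(x,\rho)^{1/p}\le\frac{\|\psi+2\rho\|}{\|\psi\|}\le1+\frac{4\rho}{\|\psi\|}. \]
The point $w$ of Claim~\ref{cl:lower} has $\psi(w)\ge10U$. So
$\|\psi\|\ge10U\mu(w)^{1/p}\ge\sqrt{\sigma U}/10$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Let $\Pi(i,x,\rho)=\prod_{\ell=i}^I\beta_\ell(x,\rho)$. Given an
$(i,\eta)$-dense disk $D$ of radius $r$, choose a client $x\in D$ that minimizes
$J_i$. Then $D\subseteq\disk(x,2r)$, and for each $\ell\ge i$ and $j=J_\ell(x)$,
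monotonicity gives
$\phi(\disk(x,12U_\ell),j)\ge\phi(D,J_i)\ge(\eta r)^\alpha$. By
Claim~\ref{cl:beta}, and since $r/U_i\le6$,
\[ \Pi(i,x,2r)\le\prod_{\ell\ge i}\Bigl(1+80\sqrt{r/(\eta U_\ell)}\Bigr)^p
   \le\exp\Bigl(160p\sqrt{r/(\eta U_i)}\Bigr)\le1+c_\eta\sqrt{r/U_i}. \]

A {\em test} is a triple $\pi=(i,x,\rho)$ such that $\rho$ is the distance from
the client $x$ to a point of $V$, and $\Pi(\pi)\le N$. There are at most $IN^2$
tests. Write $\nu(\pi)=\nu_i(\disk(x,\rho))$. As $\nu_i\le N$ always holds, it
suffices to find a list over which $\nu(\pi)$ averages at most
$\Pi(\pi)+1/\Lambda$ for every test.

We first show how to find, for given numbers $\omega_\pi\ge0$, one hierarchy with
\begin{equation}\label{eq:oracle}
\sum_\pi\omega_\pi\bigl(\nu(\pi)-\Pi(\pi)\bigr)\le0.
\end{equation}
For each level $\ell\ge1$ we carve a separate partition of $V$ into cells. A step
$(w,\xi)$, with $\xi\le50U_\ell$, makes a new cell from the uncarved points of
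$\disk(w,\xi)$, if there are any. For a test $\pi=(i,x,\rho)$ with $i\le\ell$,
let $e_\ell(\pi)$ be the current number of cells that meet $\disk(x,\rho)$, plus
$\beta_\ell(x,\rho)$ if this disk still has an uncarved point. Let
$\Phi=\sum_\pi\omega_\pi\prod_{\ell=i}^Ie_\ell(\pi)$. Initially,
$\Phi=\sum_\pi\omega_\pi\Pi(\pi)$.

A step can create a cell meeting $\disk(x,\rho)$ only if $\xi\ge d(w,x)-\rho$,
and it leaves no point of that disk uncarved if $\xi\ge d(w,x)+\rho$. By the
definition of $\beta_\ell$, a random step at level $\ell$ does not increase
$e_\ell(\pi)$ in expectation. As $\Phi$ is affine in the $e_\ell(\pi)$ for fixed
$\ell$, with non-negative coefficients, the same holds for $\Phi$.

While the disk of some test with $i\le\ell$ has an uncarved point, a random step
carves a new point with positive probability. Steps that carve nothing leave
$\Phi$ unchanged. So some step carves a new point without increasing $\Phi$. We
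find it among the at most $N^2$ essentially different steps, and perform it. When
all these test disks are carved, the remaining points become singleton cells.
Finally, let $\Part_i$ be the common refinement of the partitions of levels
$i,\ldots,I$. Then $\nu(\pi)\le\prod_{\ell\ge i}e_\ell(\pi)$, which proves
(\ref{eq:oracle}).

Now compute $M=IN^4\Lambda^2$ hierarchies in sequence. For each one, let
$\omega_\pi$ be the positive part of the sum of $\nu(\pi)-\Pi(\pi)$ over the
preceding hierarchies. By (\ref{eq:oracle}) and $|\nu(\pi)-\Pi(\pi)|\le N$, each
hierarchy increases $\sum_\pi\omega_\pi^2$ by at most $IN^4$. At the end,
$\omega_\pi\le\sqrt{MIN^4}=M/\Lambda$ for every test, as required.
\end{proof}

\section{Computing a covering for the non-uniform MCMC problem}\label{sec:algo}
The algorithm uses integer constants $T$, $L$, $K$ and $z$, which are fixed in
Section~\ref{sec:analysis}, and the constant $\Gamma=6T\cdot25^\alpha$ of
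Lemma~\ref{lem:repair}.

\paragraph{Types.}
A {\em type} is a triple $\tau=(h,a,s)$, where $h\in V$ is its {\em hub}, $s$ is
a scale, and $0\le a\le2s$. It stands for a disk of radius $s$ whose center may
be anywhere in $\disk(h,a)$. Types are drawn from a {\em catalogue}, which
depends on the guarantee we want:
\begin{enumerate}
\item[(a)] in general, $h$ is arbitrary and $a\in\{s,2s\}$;
\item[(b)] for bounded demands, $h$ is arbitrary and $a=0$;
\item[(c)] for doubling metrics, $a=\eps s$, and $h$ belongs to a fixed maximal
subset of $V$ with pairwise distances greater than $\eps s$.
\end{enumerate}
A type has the level of its scale. For a type of level $i\ge1$, define its
{\em core} and its {\em radius} by
\[ B_\tau=\disk(h,\,a+s+200U_{i-1}),\qquad r_\tau=2a+s+300U_{i-1}. \]
Note that $s\le r_\tau\le305s$ and $300U_{i-1}<r_\tau\le6U_i$. If $B_\tau$ meets
$C\in\Part_i$, let $Z_\tau(C)$ be the union of the children of $C$ that meet
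$B_\tau$. For every $y\in\disk(h,a)$,
\begin{equation}\label{eq:region}
Z_\tau(C)\subseteq\disk(y,r_\tau),\qquad\text{and}\qquad
\disk(y,r_\tau/5)\subseteq Z_\tau(C)\ \text{ if }B_\tau\subseteq C.
\end{equation}

\paragraph{Tokens.}
A {\em state} is a pair $(C,j)$ with $C\in\Part_i$ and $0\le j\le m$. It
represents a cluster whose clients are covered $j$ times by higher levels. At a
state with $i\ge1$ we may buy {\em tokens}. Each has a {\em region} and a
{\em price}, and produces some requests. For each catalogue type $\tau$ of level
$i$ whose core meets $C$, there are two tokens, both with region $Z_\tau(C)$.
\begin{itemize}
\item The {\em anchored} token will be given a server $y\in\disk(h,a)$. If
$B_\tau\subseteq C$, it is called {\em firm}; it then produces the request
$\disk(y,6U_{i-1})$ and has price $r_\tau^\alpha+\Gamma(6U_{i-1})^\alpha$.
Otherwise it produces the request $\disk(y,r_\tau)$ and has price
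$\Gamma r_\tau^\alpha$.
\item The {\em free} token has no server. Writing $Z$ for its region, it produces
the disks of $\oc(Z,j)$ as requests, and has price $\Gamma\tilde\phi(Z,j)$.
\end{itemize}
There is one more free token, whose region is $C$ itself.

\paragraph{Plans.}
A {\em plan} for $(C,j)$ is a multiset of tokens, and its price is the sum of
their prices. It sends each child $C'$ to the state $(C',j')$, where
\[ j'=\min\bigl(m,\ j+\text{the number of tokens whose region contains }C'\bigr). \]
The clients $x\in C'$ have residual demand $\kappa'(x)=\kappa(x)-j'$. Scan the
clients of $C$ with $\kappa'(x)>0$ by non-increasing $\kappa'$, and {\em select}
each one that is at distance more than $2U_{i-1}$ from those already selected.
The plan is {\em valid} if the following hold.
\begin{enumerate}
\item[(P1)] It has at most $K+1$ distinct tokens. Each multiplicity is at most
$2m$, and is a power of two times an integer smaller than $2^z$.
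\item[(P2)] For each type $\tau$ anchored in the plan, at most $T$ anchored types
$\tau'$ satisfy $r_\tau/2<r_{\tau'}\le r_\tau$ and have their hub within
$2r_\tau$ of the hub of $\tau$.
\item[(P3)] We can give each anchored token a server in its disk $\disk(h,a)$,
and each selected client $x$ a set of $\kappa'(x)$ servers in
$\disk(x,U_{i-1})$, without using any server twice.
\end{enumerate}
Condition (P3) is a bipartite matching problem, and we fix one solution for each
valid plan. Different plans may use the same server. Every client $x\in C$ with
$\kappa'(x)>0$ is within $2U_{i-1}$ of a selected client whose residual demand is
no smaller. Therefore:
\begin{itemize}
\item[$(**)$] For each client $x\in C$, at least $\kappa'(x)$ servers in
$\disk(x,3U_{i-1})$ are not given to tokens of the plan.
\end{itemize}

\begin{algorithm}[hbt]
\caption{$\cover(X,Y,\kappa,\alpha,\eps)$}\label{alg:cover}
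\begin{algorithmic}[1]
\FORALL{positive interpoint distances $\Delta$, and all $\theta\in\{0,\ldots,L-1\}$}
 \STATE $U_0\leftarrow2^{-\theta}\eps\Delta/(6\Gamma m)$.
 \FORALL{hierarchies in the list of Lemma~\ref{lem:partition}}
  \STATE $F(C,j)\leftarrow0$ for all states of level $0$.
  \FORALL{states $(C,j)$ of levels $1,\ldots,I$, in this order}
   \STATE $F(C,j)\leftarrow$ the minimum, over valid plans, of the price of the
   plan plus $\sum_{C'}F(C',j')$; or $\infty$ if there is no valid plan.
  \ENDFOR
  \STATE $F\leftarrow\sum_{C\in\Part_I}F(C,0)$.
  \STATE If $F<\infty$, build the draft described below and call $\repair$.
 \ENDFOR
\ENDFOR
\STATE Return the cheapest cover found.
\end{algorithmic}
\end{algorithm}

\paragraph{The draft.}
Following the minimizing plans down from the states $(C,0)$, $C\in\Part_I$, gives
a state and a plan for each cluster of positive level. The requests of the draft
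are those produced by all these tokens, together with $\disk(y,6U_0)$ for every
server $y$. The server of a firm token lies in the cluster of that token, so a
server has at most one firm token per level. If $y$ has a firm token, let $r_y$
and $Z_y$ be the radius and region of the one of highest level. Otherwise, let
$r_y=0$ and $Z_y=\varnothing$.

By (\ref{eq:region}), this is a draft. Moreover, $Z_y$ contains the regions of
all firm tokens of $y$. Indeed, if the highest has level $i$, then the others lie
in $\disk(y,6U_{i-1})\subseteq\disk(y,r_y/5)$.

\begin{lemma}\label{lem:draft}
The draft is $T$-simple and sound. Consequently, line 8 produces a $\kappa$-cover
of cost at most $F+\eps\Delta^\alpha$.
\end{lemma}
\begin{proof}
Consider pairwise intersecting sets $Z_y$ with $s/2<r_y\le s$. Radii of types of
different levels differ by a factor of more than $50$, so these sets come from
one level. As they intersect, they come from one cluster. Let $\tau$ have the
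largest radius among their types. By (\ref{eq:region}), all their hubs are within
$2r_\tau$ of the hub of $\tau$. So (P2) shows that there are at most $T$ distinct
sets.

We turn to (\ref{eq:sound}). Fix a client $x$. If $t<6U_0$, then the left side at
$t$ is at least its value at $6U_0$, because each $y\in\disk(x,6U_0)$ supplies
the request $\disk(y,6U_0)$. So assume $t\ge6U_0$. Let $i\le I$ be the largest
index with $6U_{i-1}\le t$, and let $b=|Y\cap\disk(x,t)|$.

Let $(C_\ell,j_\ell)$ be the state of the level $\ell$ cluster containing $x$. We
consider only the tokens whose regions contain $x$. At least $j_\ell$ of them
have level greater than $\ell$. Call a token of level $\ell\ge i$ {\em useful} in
either of two cases:
\begin{itemize}
\item it is free, and $b<\kappa(x)-j_\ell$;
\item it is anchored, and either $\ell>i$ or its server is outside $\disk(x,t)$.
\end{itemize}
We claim that the left side of (\ref{eq:sound}) is at least $b$ plus the number
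of useful tokens. The following useful tokens each produce a request that
contains $x$ and has radius greater than $t$.
\begin{itemize}
\item A free token, since $d_{\kappa(x)-j_\ell}(x)>t$.
\item An anchored token that is not firm, since $r_\tau>6U_{\ell-1}>t$ if
$\ell>i$, and $r_\tau\ge d(x,y)>t$ otherwise.
\item A firm token with $\ell>i$ whose server is in $\disk(x,6U_{\ell-1})$.
\end{itemize}
Any other useful token is firm, and its server $y$ satisfies $x\in Z_y$ and
$\max(t,6U_{\ell-1})<d(x,y)\le6U_\ell$. These servers are distinct across levels
by the last inequalities, and distinct within a level by (P3). This proves the
claim.

Suppose that $b\ge\kappa(x)-j_\ell$ for some $\ell\ge i$, and take the largest
such $\ell$. All tokens above level $\ell$ are useful, and (\ref{eq:sound})
follows. If there is no such $\ell$, then all tokens of level at least $i$ are
useful, except the anchored tokens of level $i$ with servers in $\disk(x,t)$. Say
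there are $u$ exceptions. Then at least $j_{i-1}-u$ tokens are useful, while
$b\ge u+\kappa(x)-j_{i-1}$ by $(**)$. Again (\ref{eq:sound}) follows.

Finally, by the definition of the prices,
$\sum_yr_y^\alpha+\Gamma\cost(\R)\le F+\Gamma m(6U_0)^\alpha\le F+\eps\Delta^\alpha$.
Lemma~\ref{lem:repair} completes the proof.
\end{proof}

\section{Approximation Ratio}\label{sec:analysis}
We now consider the iterations in which $\Delta=\max_yr^*_y$, and show that $F$
is small in one of them. Let $\gamma=3^\alpha$ for catalogue (a), and $\gamma=1$
for catalogues (b) and (c). In case (b), $k\ge1$ is a bound on the demands. The
notation $O(\eps)$ hides factors that depend only on $\alpha$.

The first step is to describe the optimal solution using few types in each
neighborhood. This is the only place where the factor $3^\alpha$ is lost.

\begin{lemma}\label{lem:types}
We can assign to each server $y$ with $r_y^*>0$ a catalogue type $(h_y,a_y,s_y)$,
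with $d(y,h_y)\le a_y$, such that:
\begin{enumerate}
\item $\sum_y(2a_y+s_y)^\alpha\le(\gamma+O(\eps))\,\opt$;
\item for each scale $s$ and each $R\ge s$, at most $g\cdot(40R/s)^\alpha$
assigned types of scale $s$ have their hubs in any one disk of radius $R$.
\end{enumerate}
Here $g$ depends only on $\alpha$ and $\eps$, and on $k$ in case (b) or $\lambda$
in case (c).
\end{lemma}
\begin{proof}
Among the servers of scale $s$, choose a maximal set of {\em leaders} with
pairwise distances greater than $2s$. Put each server of scale $s$ in the
{\em group} of a leader within distance $2s$. A group has diameter at most $4s$,
and its optimal radii lie in $[s/2,s]$. So if a subset $S$ of a group satisfies
the hypothesis of Lemma~\ref{lem:sparse} with the integer $q$, then
$|S|\le16^\alpha q$. We assign at most $g$ types in each group, as follows.

(a) Every nonempty subset $S$ of the group has a client $h$ that lies in at least
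$|S|/16^\alpha$ of its optimal disks. Apply this to the servers that have no type
yet, and give the type $(h,s,s)$ to those whose disks contain $h$. After
$\lceil16^\alpha\ln(1/\eps)\rceil$ rounds, at most an $\eps$ fraction of the
group remains. These servers get the type $(h,2s,s)$, where $h$ is the leader.
The average of $(2a_y+s)^\alpha$ over the group is at most
$(3^\alpha+\eps5^\alpha)s^\alpha$.

(b) The group has at most $16^\alpha k$ servers. Give $y$ the type $(y,0,s)$.

(c) Give $y$ a catalogue type $(h,\eps s,s)$ with $d(y,h)\le\eps s$. These hubs
are within $3s$ of the leader and more than $\eps s$ apart, so there are at most
$(2/\eps)^{O(\lambda)}$ of them.

Property 1 follows from $s_y\le(1+\eps)r_y^*$. For Property 2, note that a hub is
within $4s$ of the leader of its group. The relevant leaders thus lie in a disk
of radius $5R$. Their optimal disks are disjoint, so by Lemma~\ref{lem:sparse}
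there are at most $(20R)^\alpha/(s/2)^\alpha$ of them.
\end{proof}

\paragraph{The constants.}
Set $T=\lceil g\cdot48800^\alpha(1+\log_{1+\eps}610)\rceil$. Since
$s\le r_\tau\le305s$, the types $\tau'$ counted in (P2) have scales in
$(r_\tau/610,r_\tau]$. Property 2, with $R=2r_\tau$, shows that any set of
assigned types of one level satisfies (P2). It is important that $T$, and hence
$\Gamma$, does not depend on $L$.

Let $c_0=2+3c_1$, where $c_1$ is the constant of Lemma~\ref{lem:partition} for
$\eta=1$. Then the average of $\nu_i(D)$ is at most $c_0$ for every
$(i,1)$-dense disk $D$. From now on, let $\eta=1/(2\cdot3^\alpha c_0\Gamma)$.

The constant $L$ is chosen in the proof of Lemma~\ref{lem:cost}. Given $L$, set
\[ K=\lceil g\cdot(4240\Lambda)^\alpha(1+\log_{1+\eps}\Lambda)\rceil,\qquad
   z=\lceil1+\alpha L+\log_2L\rceil. \]
The level $i$ types whose cores meet a cluster of $\Part_i$ have their hubs in a
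disk of radius $106U_i$. By Property 2, at most $K$ of them are assigned types.

\paragraph{The reference plans.}
Let $m_\tau$ be the number of servers assigned the type $\tau$. Call an assigned
type $\tau=(h,a,s)$ of level $i\ge1$ {\em heavy} if the disk
$D_\tau=\disk(h,r_\tau)$ is $(i,\eta)$-dense, and {\em light} otherwise. Given a
hierarchy and $C\in\Part_i$, build a plan from the assigned types $\tau$ of level
$i$ whose cores meet $C$.
\begin{itemize}
\item If $\tau$ is light, buy free tokens of type $\tau$. Their number is
$m_\tau$ rounded up to a power of two.
\item If $\tau$ is heavy, buy anchored tokens of type $\tau$. Their number is
$m_\tau$ rounded down by keeping only its $z$ leading binary digits. This loses
at most $2^{1-z}m_\tau\le m_\tau/(L\Lambda^\alpha)$ tokens.
\item If any tokens were lost, buy free tokens with region $C$. Their number is
the total loss rounded up to a power of two.
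\end{itemize}
Starting from $j=0$ at level $I$, these plans determine a state $(C,j(C))$ for
every cluster.

\begin{lemma}\label{lem:valid}
We have $j(C)\ge J_i(x)$ for every client $x\in C\in\Part_i$, and the reference
plans are valid.
\end{lemma}
\begin{proof}
The inequality holds for $i=I$. The difference $J_{i-1}(x)-J_i(x)$ counts the
servers $y$ of level $i$ with $d(x,y)\le r_y^*+200U_{i-1}$. For each of them, $x$
lies in the core of the type of $y$. So at least $J_{i-1}(x)-J_i(x)$ tokens in
the plan of $C$ have regions containing $x$. Since $J_{i-1}(x)\le m$, the
inequality passes to the children of $C$.

Conditions (P1) and (P2) hold by the choice of $K$ and $T$. For (P3), give the
anchored tokens of type $\tau$ distinct servers that were assigned the type
$\tau$. These have level $i$. A selected client $x$ has
$\kappa'(x)\le\kappa(x)-J_{i-1}(x)$. By $(*)$, there are that many servers of
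level less than $i$ in $\disk(x,U_{i-1})$. These disks are disjoint for different
selected clients.
\end{proof}

\begin{lemma}\label{lem:cost}
For a suitable constant $L$, some choice of $\theta$ and of a hierarchy in its
list gives $F\le(\gamma+O(\eps))\,\opt$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:valid}, $F$ is at most the total price of the reference plans.
Fix $\theta$ and an assigned type $\tau=(h,a,s)$ of level $i\ge1$. We bound the
price due to $\tau$, summed over all clusters and averaged over the list of
hierarchies.

Suppose that $\tau$ is light. Let $\mathcal O$ be an optimal $J_i$-outer cover of
$D_\tau$, so that $\cost(\mathcal O)<\eta r_\tau^\alpha$. Each $D\in\mathcal O$
of positive radius is $(i,1)$-dense. Indeed, its radius is less than
$r_\tau\le6U_i$, and if $\phi(D,J_i)$ were less than the cost of $D$, we could
replace $D$ and improve $\mathcal O$. By Lemma~\ref{lem:valid}, the disks of
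$\mathcal O$ that meet $C$ form a $j(C)$-outer cover of
$Z_\tau(C)\subseteq D_\tau$. Hence the price due to $\tau$ is at most
\[ 2m_\tau\Gamma\cdot3^\alpha\sum_{D\in\mathcal O}\nu_i(D)\,\cost(D). \]
Its average is at most
$2m_\tau\Gamma3^\alpha c_0\eta r_\tau^\alpha=m_\tau r_\tau^\alpha$.

Suppose that $\tau$ is heavy, and let $\nu=\nu_i(D_\tau)$. If $\nu=1$, its tokens
are firm and are bought in only one cluster. If $\nu\ge2$, they are bought in at
most $\nu\le2(\nu-1)$ clusters, at a price of at most $2\Gamma r_\tau^\alpha$
each. We must also pay for the lost tokens. By Lemma~\ref{lem:valid} and $(*)$,
one disk of radius $100U_i$ is a $j(C)$-outer cover of $C$. So a free token with
region $C$ has price at most
$\Gamma(300U_i)^\alpha\le\Gamma(300\Lambda s)^\alpha$. Altogether, the price due
to $\tau$ is at most $m_\tau$ times
\[ r_\tau^\alpha+\Gamma(6U_{i-1})^\alpha+4\Gamma r_\tau^\alpha(\nu-1)
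   +2\nu\,\Gamma(300s)^\alpha/L. \]
Since $r_\tau\le305s$ and $1/\Lambda\le s/U_i\le1$, Lemma~\ref{lem:partition}
shows that the average of $\nu-1$ is at most $(18c_\eta+1)\sqrt{s/U_i}$.

Recall that $r_\tau=2a+s+300U_{i-1}$, where $a\le2s$ and $U_{i-1}<s$. In both
cases, then, the average price per server of type $\tau$ is at most
\[ (2a+s)^\alpha+c^*s^\alpha\Bigl(\frac{U_{i-1}}s+\sqrt{\frac s{U_i}}+\frac1L\Bigr), \]
where $c^*$ depends only on $\alpha$ and $T$. Servers of level $0$ contribute
nothing.

We now average over $\theta$, on which the assignment of types does not depend.
Define $u\in\{0,\ldots,L-1\}$ by $2^uU_{i-1}<s\le2^{u+1}U_{i-1}$. Then
$U_{i-1}/s\le2^{-u}$ and $s/U_i\le2^{u+1-L}$. For a fixed scale $s$, each value
of $u$ occurs for at most one $\theta$. Summing the two geometric series, the
average price per server is at most $(2a+s)^\alpha+7c^*s^\alpha/L$. Take
$L=\max(9,\lceil7c^*/\eps\rceil)$. The lemma follows from Property 1 and
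$\sum_ys_y^\alpha\le2^\alpha\opt$.
\end{proof}

By Lemmas~\ref{lem:draft} and~\ref{lem:cost}, and since $\Delta^\alpha\le\opt$,
the algorithm returns a $\kappa$-cover of cost at most $(\gamma+O(\eps))\opt$.

It remains to bound the running time. We have $I=O(\log m)$ for fixed constants.
Apart from the enumeration of plans, the work is at most a constant times a fixed
polynomial in $n$. Suppose that at most $H$ catalogue types of level $i$ have
cores meeting any one cluster of $\Part_i$. By (P1), the number of plans to be
tried for a state is $\bigl(O((H+1)\,2^z\log(2m))\bigr)^{K+1}$. For catalogues
(a) and (b), $H=O(N)$, so this is polynomial. For catalogue (c), the relevant
hubs of each scale lie in a disk of radius $106U_i$ and are more than
$\eps U_{i-1}$ apart. So $H$ is a constant. Since $(\log 2m)^{K+1}$ is at most
$m$ times a function of $K$, there are then only $O(m)$ plans per state.
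Rescaling $\eps$, we obtain our main result.

\begin{theorem}\label{thm:main}
Fix $\alpha\ge1$ and $\eps>0$. Given an instance of the non-uniform MCMC problem
of size $n$, the deterministic algorithm $\cover$ computes a $\kappa$-cover of
cost at most
\begin{enumerate}
\item[(a)] $(3^\alpha+\eps)\,\opt$, in time $n^{f(\alpha,\eps)}$, for every
metric and all demands;
\item[(b)] $(1+\eps)\,\opt$, in time $n^{f(\alpha,\eps,k)}$, for every metric, if
all demands are at most $k$;
\item[(c)] $(1+\eps)\,\opt$, in time $f(\alpha,\eps,\lambda)\,n^{O(1)}$, for all
demands, if the metric has doubling dimension at most $\lambda$. This includes
$\mathbb R^d$ under any norm, with $\lambda=O(d)$.
\end{enumerate}
In each case, $f$ is a function of the indicated parameters only.
\end{theorem}

\section{Hardness of Approximation}\label{sec:hard}
We use the following theorem of Dinur, Guruswami, Khot and Regev~\cite{DGKR}. For
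every integer $q\ge3$ and every $\zeta>0$, given a $q$-uniform hypergraph on $m$
vertices, it is NP-hard to distinguish the case that some vertex cover has size
at most $(\frac1{q-1}+\zeta)m$ from the case that every vertex cover has size at
least $(1-\zeta)m$. (Their construction has vertex weights, which they note can
be removed by duplicating vertices.)

\begin{theorem}\label{thm:hard}
For all fixed $\alpha\ge1$ and $\eps>0$, it is NP-hard to approximate the uniform
MCMC problem in arbitrary metrics within a factor of $3^\alpha-\eps$.
\end{theorem}
\begin{proof}
Let the servers be the vertices of the hypergraph, and let the clients be its
edges. Set $d(x,y)=3$ if the edge $x$ contains the vertex $y$, and $d(x,y)=1$
otherwise. Two distinct servers, or two distinct clients, are at distance $2$.
This is a metric. Give every client the demand $m-q+1$.

A client has only $m-q$ servers at distance less than $3$. So in any feasible
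solution, the servers of radius at least $3$ form a vertex cover. Conversely, we
get a feasible solution by giving radius $3$ to a vertex cover and radius $1$ to
all other servers. Thus $\opt\le m+3^\alpha(\frac1{q-1}+\zeta)m$ in the first
case, and $\opt\ge3^\alpha(1-\zeta)m$ in the second. The ratio tends to
$3^\alpha$ as $q\to\infty$ and $\zeta\to0$.
\end{proof}

\section{Concluding Remarks}
Theorems~\ref{thm:main} and~\ref{thm:hard} show that, unless
$\mathrm P=\mathrm{NP}$, the infimum of the factors achievable in polynomial time
for the metric MCMC problem is exactly $3^\alpha$. It drops to $1$ if either the
demands or the doubling dimension are bounded. Every finite metric embeds
isometrically in $l_\infty$, so the threshold is also $3^\alpha$ for $l_\infty$
disks in unbounded dimension.

Our functions $f$ are very large, and we have made no attempt to reduce them. We
do not know whether the factor $3^\alpha$ itself, with no additive $\eps$, can be
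achieved. We also leave open the threshold for Euclidean space of unbounded
dimension.

\end{document}
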